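\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\cut}{cut}
\newcommand{\GU}{G^{\cup}}
\newcommand{\Gi}[1]{G^{(#1)}}
\newcommand{\E}{\mathcal E}

\title{\Large Counting Simultaneous Embeddings:\\ A Dichotomy at the Cutvertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $\Gi1,\dots,\Gi k$ be graphs on the same vertex set, any two of
  which intersect in the same common graph~$G$.  An embedding of $G$ is
  \emph{feasible} if it extends to a planar embedding of each $\Gi i$.
  Whether a feasible embedding exists (problem \textsc{Sefe}) was
  recently shown to be decidable in polynomial time for $k=2$.  We ask
  when the feasible embeddings can be counted and sampled, and we give a
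  complete answer in terms of the cutvertices allowed in~$G$.

  First, if every vertex lies in at most two blocks of $G$ or has
  degree~3 in $G$, then the number of feasible embeddings is given by a
  product formula.  This yields polynomial-time counting and uniform
  sampling for any number of graphs, with no assumption on connectivity.

  Second, allowing any one further type of cutvertex makes counting
  \#P-complete already for two graphs.  It is then NP-hard to approximate
  the number within a factor $2^{\varepsilon n}$, and almost uniform
  sampling in polynomial time is impossible unless
  $\mathrm{NP}=\mathrm{RP}$.
\end{abstract}

\section{Introduction}

An \emph{instance} $I$ consists of simple graphs $\Gi1,\dots,\Gi k$,
$k\ge2$, on the same $n$ vertices such that $\Gi i\cap\Gi j$ is the same
\emph{common graph} $G$ for all $i\ne j$.  This is known as the sunflower
case.  We call a planar embedding of $G$ \emph{feasible} if, for each
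$i$, it is induced by a planar embedding of $\Gi i$.  By a theorem of
J\"unger and Schulz~\cite{js}, a feasible embedding exists precisely when
the graphs have planar drawings that agree on~$G$.  Deciding this is the
problem \textsc{Sefe} (Simultaneous Embedding with Fixed Edges).  We
write $\#I$ for the number of feasible embeddings and \#\textsc{Sefe} for
the problem of computing it.

An embedding of $G$ consists of edge orderings around the vertices and of
relative positions of the connected components.  Early algorithms treat
only one of the two.  They assume that $G$ is
biconnected~\cite{adfpr,hjl}, that $G$ is connected and both input graphs
are biconnected~\cite{br-pq}, or that the components of $G$ have fixed
embeddings~\cite{br-pos}.  Schaefer~\cite{s} allows components that are
biconnected or subcubic.  Bl\"asius, Karrer, and Rutter~\cite{bkr} handle
edge orderings and relative positions together by means of Boolean
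equations, and they single out cutvertices as the main remaining
difficulty.  For two graphs this difficulty has since been overcome,
first for connected~$G$~\cite{ft,bfr} and very recently in general by
Fink, Pfretzschner, and Rutter~\cite{fpr}.  For three graphs
\textsc{Sefe} is NP-complete~\cite{adn}.

For a single graph we know much more than a planarity test.  SPQR-trees
break the set of all embeddings into independent choices, so embeddings
are easy to count and to sample.  It is natural to hope for the same for
simultaneous embeddings.  Bl\"asius and Rutter~\cite{br-pos} found such a
description when $G$ is a union of disjoint cycles.  We are not aware of
earlier work on the complexity of \#\textsc{Sefe}.

\paragraph{Contribution \& Outline.}
The \emph{type} of a vertex $v$ is the multiset $\{d_1,\dots,d_r\}$ that
lists, for each block of $G$ with an edge at $v$, the number of its edges
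at~$v$.  A type, or a vertex of this type, is \emph{wild} if $r\ge3$ and
$d_1+\dots+d_r\ge4$.  Otherwise it is \emph{tame}.  A tame vertex thus
lies in at most two blocks, with arbitrary degree, or it has type
$\{1,1,1\}$.  In the latter case we call it a \emph{claw}.

\begin{theorem}\label{thm:main}
  Let $\mathcal T$ be a set of types, and consider the instances in
  which the type of every cutvertex of $G$ belongs to $\mathcal T$.
  \begin{enumerate}
  \item If all types in $\mathcal T$ are tame, then $\#I$ can be computed
    in polynomial time, and a uniformly random feasible embedding can be
    generated in expected polynomial time.  Here $k$ is part of the
    input.
  \item Otherwise \#\textsc{Sefe} is \#P-complete already for $k=2$.
    Moreover, for some $\varepsilon>0$ it is NP-hard to approximate $\#I$
    within a factor $2^{\varepsilon n}$.  Unless
    $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm samples
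    feasible embeddings within total variation distance $1/2$ of the
    uniform distribution.
  \end{enumerate}
\end{theorem}

Edge orderings within blocks and relative positions therefore never cause
hardness by themselves, however many graphs there are.  The first part
covers in particular the classes of common graphs named in~\cite{s,bkr},
whose components are biconnected, subcubic, or outerplanar with
cutvertices of degree at most~3.  The second part shows that the
difficulty at cutvertices is inherent.  Although \textsc{Sefe} is in P
for two graphs, no efficiently computable representation of its solutions
supports efficient counting, even approximately, unless
$\mathrm P=\mathrm{NP}$.

In Section~\ref{sec:prep} we reduce the first part to instances whose
union graph is biconnected.  In Section~\ref{sec:count} we derive the
product formula.  We build on the union bridges, links, and Boolean
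equations used in~\cite{adfpr,bkr}.  The main new step is to record
positions with respect to \emph{blocks} rather than components.  This
describes relative positions and edge orderings at cutvertices in the
same way, and it does so bijectively.  Section~\ref{sec:hard} proves the
second part.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Embeddings.}
All drawings are planar and lie on the oriented sphere.  Two drawings
have the same \emph{embedding} if they have the same cyclic edge ordering
at each vertex and the same relative positions, that is, each component
lies in the same face of each other component.  We often use the
following standard fact.
\begin{quote}
  $(\ast)$ If a point $x$ is not in the closure of a face $f$, then some
  cycle avoiding $x$ separates $x$ from~$f$.
\end{quote}
Hence an embedding is determined by its edge orderings and by the side of
each cycle on which each vertex lies.  A \emph{triple} consists of three
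edges with a common endpoint.  Its \emph{orientation} is one of its two
cyclic orders, and we regard it as a bit.  Whether a given embedding of a
subgraph extends to a planar embedding of the whole graph can be tested
in linear time~\cite{pep}, so \#\textsc{Sefe} is in \#P.

\paragraph{Blocks \& Bridges.}
The \emph{union graph} is $\GU=\Gi1\cup\dots\cup\Gi k$.  A block is
\emph{cyclic} if it contains a cycle.  Let $B$ be a cyclic block of $G$
and let $H$ be a graph containing~$B$.  A \emph{bridge} of $B$ in $H$ is
a connected component of $H-V(B)$, and its \emph{attachments} are its
neighbors in~$B$.  Note that chords do not count as bridges.  Bridges in
$\GU$ are \emph{union bridges}.

Let $H\supseteq G$ have the same vertices as~$G$.  An embedding of $G$
\emph{respects} $H$ if, for every cyclic block $B$ of $G$, every bridge
$\gamma$ of $B$ in $H$ lies in a single face of $B$, and this face is
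incident to all attachments of~$\gamma$.  We call this face the
\emph{position} $\pos_B(\gamma)$.  The condition can be checked edge by
edge: for each edge $xy$ of $H$ with $x\notin V(B)$, the vertex $y$ must
lie in the closure of the face of $B$ containing~$x$.  So an embedding
respects $\GU$ if and only if it respects every $\Gi i$.  In particular,
feasible embeddings respect~$\GU$.

\paragraph{SPQR-trees.}
Let $H$ be a biconnected planar graph.  The \emph{split components} of a
vertex pair $\{u,v\}$ are the edge $uv$, if present, and the components
of $H-\{u,v\}$ together with their edges to $u$ and~$v$.  We need the
following properties of the SPQR-tree of $H$~\cite{dt}.  Each node $\mu$
has a \emph{skeleton} $\skel(\mu)$, whose \emph{virtual edges} stand for
connected subgraphs of $H$.  These subgraphs partition the edges of $H$
and meet only in the endpoints of the virtual edges.  Their other
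vertices are \emph{inner}.  There is one P-node for each pair $\{u,v\}$
with at least three split components; $u$ and $v$ are its \emph{poles},
and the split components are its virtual edges.  The skeleton of an
R-node is triconnected and has two embeddings, its \emph{flips}.

The embeddings of $H$ correspond bijectively to the choices of a flip for
each R-node and a cyclic order of the virtual edges for each P-node.  For
every triple there is exactly one node $\mu$ in which its edges belong to
three different virtual edges.  This is a P- or an R-node, and we say it
\emph{owns} the triple.  The orientation of the triple is that of these
three virtual edges in $\skel(\mu)$.

\paragraph{PQ-trees.}
Given subsets of a set $L$ with $|L|\ge3$, consider the cyclic orders of
$L$ in which each of the subsets is consecutive.  In polynomial time one
can either find that there is no such order or compute an unrooted
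PQ-tree representing all of them~\cite{bl,hm}.  This tree has leaf set
$L$, and its inner nodes have degree at least~3.  The represented orders
correspond bijectively to the choices of an arbitrary cyclic order at
each P-node and one of two mutually reverse orders at each Q-node.  We
treat all nodes of degree~3 as Q-nodes.  To avoid confusion with
SPQR-trees, we call the remaining P-nodes \emph{free nodes}.

\section{Preprocessing}\label{sec:prep}

In this section and the next, all vertices are tame.  Every subinstance
we form retains or discards the edges of each block of $G$ as a whole, so
its vertices are tame as well.

\subsection{Cutvertices of the Input Graphs}

We first show that the blocks of each $\Gi i$ can be considered one at a
time.  A similar reduction is used for partially embedded
planarity~\cite{pep}.

\begin{lemma}\label{lem:glue}
  Let $H\supseteq G$ have the same vertices as $G$, and let $\E$ be an
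  embedding of $G$ that respects~$H$.  Then $\E$ extends to $H$ if and
  only if, for every block $H'$ of $H$, its restriction to $G\cap H'$
  extends to~$H'$.
\end{lemma}
\begin{proof}
  Necessity is clear.  We prove sufficiency by induction on the number of
  vertices, and may assume that $H$ is not a single block.  Let
  $X=\emptyset$ if $H$ is disconnected, and otherwise let $X=\{v\}$ for a
  cutvertex $v$ of~$H$.  Let $S_1,\dots,S_r$ be the vertex sets of the
  components of $H-X$, and let $G_j=G[S_j\cup X]$.  A cycle of $G-S_l$
  lies in a block disjoint from~$S_l$.  As $\E$ respects $H$, it follows
  from $(\ast)$ that $S_l$ lies in a single face of $G-S_l$, whose
  closure contains~$X$.

  We claim that for some $j$, all $S_m$ with $m\ne j$ lie in the same
  face of~$G_j$.  Consider pairs $(C,l)$ such that $C$ is a cycle of $G$
  that avoids $S_1$ and $S_l$ and separates them.  If there is no such
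  pair, take $j=2$.  Otherwise choose a pair for which the side $D$ of
  $C$ containing $S_l$ is inclusion-minimal, and take $j=l$.  The graph
  $G_j$ lies in the closure of~$D$.  A cycle of $G_j$ separating some
  $S_m$ from $S_1$ would therefore contradict the minimality of~$D$.
  This proves the claim.

  By induction, the restrictions of $\E$ extend to drawings of
  $H_1=H[S_j\cup X]$ and $H_2=H-S_j$.  Let $f_1$ be the face of $G_j$
  containing the other sets $S_m$, and let $f_2$ be the face of $G-S_j$
  containing~$S_j$.  If $X=\emptyset$, cut a small empty disk out of
  $f_1$ and out of $f_2$ in the two drawings, and glue the spheres along
  the boundaries.

  If $X=\{v\}$, then the edges of $G_j$ are consecutive around $v$
  in~$\E$.  Indeed, $v$ has degree~3 or lies in at most two blocks of
  $G$, and the edges of two blocks cannot alternate.  We join the two
  drawings at $v$, using an angle of $H_1$ in $f_1$ and an angle of $H_2$
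  in~$f_2$.  If both graphs have common edges at $v$, we choose these
  angles so that the edge ordering of $\E$ is restored.

  In both cases we obtain a planar drawing of $H$ in which the common
  edge orderings and the sides of all common cycles are as in~$\E$.
\end{proof}

\subsection{Union Components and Union Cutvertices}

For the decision problem, the blocks of $\GU$ can be treated
independently~\cite{bkr}.  For counting we also need the number of ways
to put their solutions together.  For a vertex set $U$, let $I[U]$ be the
induced subinstance.

\begin{lemma}\label{lem:components}
  Let $U_1,\dots,U_t$, $t\ge2$, be the vertex sets of the components of
  $\GU$, and let $f_j$ be the number of faces of $G[U_j]$, as given by
  Euler's formula.  Then
  \[
    \#I=\Bigl(1+\sum_{j=1}^t(f_j-1)\Bigr)^{t-2}\;
    \prod_{j=1}^t \bigl(f_j\cdot\#I[U_j]\bigr).
  \]
\end{lemma}
\begin{proof}
  Write $G_j=G[U_j]$.  By Lemma~\ref{lem:glue} and $(\ast)$, an embedding
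  is feasible if and only if its restrictions to the $G_j$ are feasible
  and each $U_l$ lies in a single face of each other~$G_j$.  Fix the
  restrictions.  For $j>1$, call the face of $G_j$ containing $U_1$
  \emph{outer} and its other faces \emph{inner}.  All faces of $G_1$ are
  inner.

  Suppose $U_l$ lies in an inner face of $G_j$.  Then $j=1$ or a cycle of
  $G_j$ separates $U_l$ from $U_1$, so $U_j$ lies in the outer face
  of~$G_l$.  Whenever $U_j$ lies in the outer face of $G_l$, the inner
  faces of $G_l$ avoid $G_j$, and so they are contained in the face of
  $G_j$ that contains~$U_l$.  Thus any two inner faces are disjoint or
  nested.

  For $l>1$, let the \emph{parent face} of $l$ be the smallest inner face
  of another $G_j$ that contains $U_l$, and call $j$ the parent of~$l$.
  This defines a tree on $\{1,\dots,t\}$ rooted at~$1$.  The outer faces
  and the parent faces determine the embedding.  Conversely, each choice
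  of outer faces, tree, and parent faces is realized by drawing every
  $G_l$ in a small disk in its parent face.

  There are $f_2\cdots f_t$ choices of outer faces.  Let $w_1=f_1$ and
  $w_j=f_j-1$ for $j>1$.  A given tree allows
  $w_1\prod_j w_j^{\deg(j)-1}$ choices of parent faces.  Since $j$ occurs
  $\deg(j)-1$ times in the Pr\"ufer code of the tree, the sum over all
  trees is $w_1(w_1+\dots+w_t)^{t-2}$.
\end{proof}

\begin{lemma}\label{lem:cutvertex}
  Let $\GU$ be connected with a cutvertex~$v$.  Let $U_1,\dots,U_t$ be
  the vertex sets of the components of $\GU-v$, each together with~$v$,
  and let $d_j$ be the degree of $v$ in $G[U_j]$.  Let $z$ be the number
  of indices with $d_j=0$, and let $b$ be the number of blocks of $G$
  with an edge at~$v$.  Then
  \[
    \#I=c\cdot(\deg_G(v)-b+1)^z\prod_{j=1}^t\#I[U_j],
  \]
  where $c=1$ if at most one $d_j$ is positive, $c=d_jd_l$ if exactly
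  $d_j$ and $d_l$ are positive, and $c=2$ if three of them are positive.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:glue} and $(\ast)$, an embedding is feasible if and
  only if its restrictions are feasible and each set $U_l\setminus\{v\}$
  lies in a single face of the rest of $G$ that has $v$ in its closure.
  Fix the restrictions.

  The arrangement of the parts with $d_j>0$ is determined by the edge
  ordering at~$v$.  For two such parts we choose one angle at $v$ in each
  of them.  For three parts, $v$ is a claw.  There cannot be more, as $v$
  is tame.  This gives $c$ arrangements, and in each of them $v$ lies in
  the closure of exactly $\deg_G(v)-b+1$ faces.

  If $d_l=0$, then $v$ is isolated in $G[U_l]$, so all other parts lie in
  the face of $G[U_l]$ surrounding~$v$.  The only remaining choice is
  which of the above faces receives $U_l\setminus\{v\}$.  Every
  combination of these choices is realized by drawing the graphs
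  $G[U_l]-v$ in small disjoint disks.
\end{proof}

An instance whose union graph is a single vertex or a single edge has
exactly one feasible embedding.  It remains to consider biconnected union
graphs.

\section{Edge Orderings and Relative Positions}\label{sec:count}

From now on $\GU$ is biconnected, so every union bridge has at least two
attachments.  We may assume that each $\Gi i$ is planar.

\subsection{Positions with Respect to Blocks}

A \emph{configuration} consists of
\begin{itemize}
\item an embedding of every cyclic block of $G$,
\item an orientation of the three common edges at every claw, and
\item for every cyclic block $B$ and every union bridge $\beta$ of $B$, a
  face $\pos_B(\beta)$ of $B$ that is incident to all attachments
  of~$\beta$.
\end{itemize}
We impose no compatibility between the faces chosen in different blocks.
The next lemma shows that none is needed.  This is the point at which we
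rely most on tameness.

\begin{lemma}\label{lem:config}
  Every configuration is induced by exactly one embedding of $G$ that
  respects~$\GU$.
\end{lemma}
\begin{proof}
  Each cycle of $G$ lies in a cyclic block, so a configuration determines
  the side of each cycle on which each vertex lies.  Consider a vertex
  $v$ in exactly two blocks $B$ and $B'$.  A face of $B$ has at most one
  angle at~$v$.  So the angle of $B$ that contains the edges of $B'$ is
  determined by the position of $B'-v$, or is unique if $B$ is a single
  edge.  The same holds with $B$ and $B'$ exchanged.  Together these two
  angles determine the edge ordering at~$v$.  This proves uniqueness.

  We prove existence by induction on the number of vertices.  Suppose
  first that every cyclic block has at most one union bridge.  Draw each
  cyclic block with the position of its bridge, if there is one, as the
  outer face.  All cutvertices of $G$ in the block are attachments, so
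  they lie on this face.  We can thus join the blocks within their outer
  faces, with the prescribed orientations at the claws, and place the
  components of $G$ side by side.

  Otherwise some cyclic block $B$ has union bridges
  $\beta_1,\dots,\beta_t$ with $t\ge2$.  The union graph of the
  subinstance $I_j$ induced by $V(B)\cup V(\beta_j)$ is biconnected.
  Every block $B'\ne B$ of $G$ shares at most one vertex with $B$, so it
  belongs to exactly one~$I_j$.  If $B'$ is cyclic, then $B-V(B')$ and
  all $\beta_l$ with $l\ne j$ lie in a single union bridge of $B'$,
  because each $\beta_l$ has an attachment outside~$B'$.  As $B-V(B')$ is
  connected, the union bridges of $B'$ in $I$ and in $I_j$ correspond to
  each other.  So the configuration restricts to $I_j$, and by induction
  the restriction is realized by a drawing.

  In this drawing, everything except $B$ lies in the face
  $\pos_B(\beta_j)$.  Each component of $G-E(B)$ meets $B$ in at most one
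  vertex, so we can shrink these components, together with what they
  enclose, into small disks.  By tameness, no vertex of $B$ has further
  common edges in two different subinstances.  Hence the drawings can be
  overlaid along $B$ with disjoint disks.  For a cyclic block $B'\ne B$
  of $I_j$, the bridges $\beta_l$ with $l\ne j$ then lie in the same face
  of $B'$ as $B-V(B')$, as required.
\end{proof}

We call a configuration \emph{feasible} if its embedding is.  Then $\#I$
is the number of feasible configurations.

\subsection{Flexible and Binary Bridges}

Let $B$ be a cyclic block and let $A\subseteq V(B)$ with $|A|\ge2$.  We
call $A$ \emph{flexible} if it consists of the poles of a P-node $\nu$
of~$B$.  The faces incident to both poles are then the \emph{gaps}
between consecutive virtual edges of~$\nu$.  Otherwise we call $A$
\emph{binary}.  A bridge is flexible or binary according to its set of
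attachments.

A \emph{reference cycle} for a binary set $A$ is a cycle $C_A$ of $B$
through all vertices of~$A$.  If $A$ is a pair with two split components,
we require that $C_A$ uses both of them.  For $|A|=2$ a reference cycle
always exists.  For $|A|\ge3$ we can take the boundary of a face incident
to all of $A$, provided that some embedding of $B$ has such a face.

\begin{lemma}\label{lem:binary}
  In every embedding of $B$, each side of a reference cycle $C_A$
  contains at most one face incident to all vertices of~$A$.
\end{lemma}
\begin{proof}
  Suppose one side contains two such faces.  If $|A|\ge3$, put a new
  vertex into each of them, clear the other side of $C_A$, and put a
  third vertex there.  Joining these to three vertices of $A$ gives a
  planar drawing of $K_{3,3}$.

  If $|A|=2$, there is a simple closed curve through the two faces that
  meets $B$ exactly in~$A$.  It has edges of $B$ on both sides and all
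  edges of $C_A$ on one side.  Hence $C_A$ misses a split component
  of~$A$.  This is impossible, because $A$ has at most two split
  components and $C_A$ uses all of them.
\end{proof}

So the position of a binary bridge is described by one bit.  We next show
that flexible bridges can be placed independently of everything else.
Let $H$ be a cyclic block of some $\Gi i$, and let $\nu$ be a P-node of a
cyclic block $B\subseteq H$ of~$G$.  Following~\cite{bkr}, we call two
virtual edges of $\nu$ \emph{linked in $H$} if $H$ contains a path from
an inner vertex of one to an inner vertex of the other that is otherwise
disjoint from~$B$.  In every embedding of $H$, linked virtual edges are
consecutive and the path runs through the gap between them.  This gap is
unique, since $\nu$ has at least three virtual edges.

Each bridge of $B$ in $H$ has at least two attachments and lies in a
union bridge.  A configuration thus assigns a position to it.

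\begin{lemma}\label{lem:flexible}
  A configuration is feasible if and only if the following holds for
  every cyclic block $H$ of every $\Gi i$.
  \begin{enumerate}
  \item[(a)] Some embedding of $H$ agrees with the configuration on the
    cyclic blocks of $G$ in $H$, on the positions of their binary bridges
    in $H$, and on the claws that have all three common edges in~$H$.
  \item[(b)] No flexible bridge in $H$ is assigned to a gap between two
    virtual edges of its P-node that are linked in~$H$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Condition~(a) is clearly necessary.  So is~(b), because a flexible
  bridge contains a path between the poles, which would cross the linking
  path.

  For the converse, by Lemma~\ref{lem:glue} it suffices to treat a single
  block~$H$.  Start with the embedding from~(a).  Suppose a flexible
  bridge $\gamma$ of $B$, with attachments $u$ and $v$, is not in its
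  assigned gap~$f$.  Remove~$\gamma$.  The gap $f$ is bounded by two
  paths from $u$ to $v$.  By~(b), no path through $f$ joins an interior
  vertex of one to an interior vertex of the other.  Hence $u$ and $v$
  lie on a common face of $H-\gamma$ inside~$f$.  We reinsert $\gamma$
  there, with the embedding it had before.

  This move changes neither the embedding of a block of $G$, nor the
  orientation at a claw, nor the position of another bridge of~$B$.
  Consider a cyclic block $B'\ne B$ of $G$ in~$H$.  It misses one of the
  poles, say~$v$.  So it is contained in one of the two parts $H-\gamma$
  and $H[V(\gamma)\cup\{u,v\}]$, and the vertices of this part keep their
  positions with respect to~$B'$.  Since $H$ is biconnected, every
  component of $H-\{u,v\}$ has a neighbor~$v$.  Hence the vertices of the
  other part, apart from the poles, lie in the face of $B'$ containing
  $v$, both before and after the move.  Thus no position with respect to
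  $B'$ changes.

  After all such moves, every bridge in $H$ has its assigned position.
  By the uniqueness argument of Lemma~\ref{lem:config}, the resulting
  embedding of $H$ induces the required embedding of $G\cap H$.
\end{proof}

\subsection{Test Graphs}

We now express Lemma~\ref{lem:flexible} in terms of orientations of
triples.  For a binary union bridge $\beta$ of $B$, let $B_\beta$ consist
of $B$ and a new vertex $z_\beta$ adjacent to all attachments of~$\beta$.
The \emph{test graphs} are the following biconnected graphs.
\begin{enumerate}
\item[(T1)] Every cyclic block of every $\Gi i$.
\item[(T2)] The graph $B_\beta$, for every binary union bridge $\beta$ of
  every cyclic block $B$.
\item[(T3)] The graphs $B_\beta+xy$ obtained as follows.  Suppose the
  binary union bridge $\beta$ contains a flexible bridge of $B$ in a
  graph $H$ of kind (T1), with P-node~$\nu$.  For each pair of virtual
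  edges of $\nu$ linked in $H$, take the ends $x,y$ of one linking path.
\end{enumerate}
In (T2) and (T3), the common edges are those of $B$, and the position
assigned to $z_\beta$ is $\pos_B(\beta)$.  Every configuration extends to
the graphs in (T2).  Given~(a), the only face of $B$ incident to both $x$
and $y$ is the gap between the two linked virtual edges.  As $z_\beta$ is
adjacent to both poles, the configuration extends to $B_\beta+xy$ if and
only if $\pos_B(\beta)$ is not this gap.  So the graphs in (T3) express
condition~(b) for all flexible bridges inside binary union bridges.  In
particular, $\#I=0$ if some test graph is not planar, and we assume from
now on that all of them are planar.

Let $\beta$ be a binary union bridge of~$B$.  Let $\mathcal A_\beta$
contain the attachment set of $\beta$ and the attachment sets of all
binary bridges of $B$ in graphs (T1) that lie inside~$\beta$.  Since
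$B_\beta$ is planar, each $A\in\mathcal A_\beta$ has a reference cycle
$C_A$, which we fix and orient.  The variable $\side(\beta,A)$ states on
which side of $C_A$ the face $\pos_B(\beta)$ lies.  If $A$ is the
attachment set of $\beta$ itself, we write $\side(\beta)$.  Note that a
binary bridge in a graph (T1) cannot lie in a flexible union bridge, as
the two would have the same attachments.

In each test graph we \emph{mark} the following triples.
\begin{enumerate}
\item[(i)] All triples whose edges belong to one cyclic block of~$G$.
\item[(ii)] The three common edges at a claw.
\item[(iii)] For each pair $(\delta,A)$ specified below, one triple
  consisting of the two edges of $C_A$ at some $a\in A$ and an edge from
  $a$ to~$\delta$.  In (T1), $\delta$ is a binary bridge and $A$ is its
  attachment set.  In (T2) and (T3), $\delta$ is the bridge $\{z_\beta\}$
  and $A$ is any member of $\mathcal A_\beta$.
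\end{enumerate}
The orientation of a triple of kind (iii) tells on which side of $C_A$
the bridge $\delta$ lies.  Thus embeddings of the cyclic blocks,
orientations at the claws, and values of the variables $\side(\beta,A)$
together prescribe an orientation for every marked triple.  We call such
data \emph{valid} if every test graph has an embedding in which all its
marked triples are oriented as prescribed.

Finally, let $\beta$ be a flexible union bridge of $B$ whose P-node has
$m$ virtual edges.  Call a pair of these virtual edges \emph{forbidden}
for $\beta$ if it is linked in some graph $H$ of kind (T1) that has a
bridge of $B$ inside~$\beta$.  Let $g_\beta$ be $m$ minus the number of
forbidden pairs.

\begin{lemma}\label{lem:valid}
  The number $\#I$ equals the number of valid data multiplied by
  $\prod_\beta g_\beta$, where the product ranges over the flexible union
  bridges of all cyclic blocks.
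\end{lemma}
\begin{proof}
  We have seen that a feasible configuration yields valid data.
  Conversely, fix valid data.  For a binary union bridge $\beta$, the
  embedding of $B_\beta$ provides a face $\pos_B(\beta)$ that is incident
  to all attachments and consistent with all values $\side(\beta,A)$.  By
  Lemma~\ref{lem:binary} it is the only such face.

  Let $\gamma\subseteq\beta$ be a binary bridge with attachment set $A$
  in a graph $H$ of kind (T1).  The embedding of $H$ puts $\gamma$ into a
  face that is incident to all of $A$ and lies on the same side of $C_A$
  as $\pos_B(\beta)$.  By Lemma~\ref{lem:binary}, this face is
  $\pos_B(\beta)$.  Hence condition~(a) holds.  The graphs in (T3) give
  condition~(b) inside binary union bridges.

  It remains to choose a gap for each flexible union bridge~$\beta$.
  By~(a), each forbidden pair is consecutive, so condition~(b) excludes
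  exactly one gap per forbidden pair.  This leaves $g_\beta$ choices,
  independently for each~$\beta$.
\end{proof}

\subsection{Equations and Consecutivity Constraints}

By an \emph{equation} we mean a constraint $x=y$ or $x\ne y$ on two bits.
A \emph{consecutivity constraint} requires some virtual edges of a P-node
of a block of $G$ to be consecutive.  We show that validity can be
expressed with these two kinds of constraints.

Let $H$ be a test graph.  The skeletons of its SPQR-tree are embedded
independently, so we can consider each node $\mu$ separately, together
with the marked triples it owns.

\paragraph{R-nodes.}
We introduce a variable for the flip of $\skel(\mu)$.  For each marked
triple owned by $\mu$, an equation ties its orientation to this variable.

\paragraph{P-nodes.}
Let $u$ and $v$ be the poles.  Call a virtual edge \emph{thick} if it
contains a path of common edges from $u$ to~$v$.  Suppose two edges of a
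cyclic block of $G$ lie in different virtual edges.  They lie on a cycle
of $G$, which must pass through both poles.  So both virtual edges are
thick.  Hence, among the triples owned by $\mu$, one of kind (i) involves
three thick virtual edges and one of kind (iii) at least two.  If there
are two or more thick virtual edges, then $u$ and $v$ lie in a unique
cyclic block $B$ of $G$, and neither is a claw.  We distinguish three
cases.

\emph{At most one thick virtual edge.}  Then $\mu$ owns only marked
triples of kind (ii), at most one at each pole.  If there are two and
they involve the same three virtual edges, they are tied by an equation.
Otherwise all orientations can be realized, since a virtual edge used by
only one of the triples can be placed anywhere.

\emph{Exactly two thick virtual edges.}  Each marked triple owned by
$\mu$ involves both of them and a third virtual edge~$\epsilon$.  Its
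orientation states on which side of the two thick virtual edges
$\epsilon$ lies.  These sides can be chosen independently.  We introduce
a variable for each $\epsilon$ and tie the triples to these variables by
equations.

\emph{At least three thick virtual edges.}  Then $u$ and $v$ are the
poles of a P-node $\nu$ of~$B$.  Suppose $\mu$ owns a triple of kind
(iii), for a pair $(\delta,A)$.  Then $C_A$ is a cycle of $B$ within two
virtual edges of~$\mu$.  The bridge $\delta$ is connected and avoids the
poles, so it lies within a third one.  It follows that $A=\{u,v\}$, which
is impossible as $A$ is binary.  So all marked triples owned by $\mu$ are
of kind (i) and belong to~$B$.

The thick virtual edges of $\mu$ partition the virtual edges of $\nu$
into classes.  We require each class to be consecutive, which is clearly
necessary.  If it holds, the order of $\nu$ induces a cyclic order of the
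classes.  Ordering the thick virtual edges in this way gives all marked
triples owned by $\mu$ their prescribed orientations, at both poles.

\paragraph{Triples within blocks.}
Data are valid if and only if they satisfy the above constraints for some
values of the new variables.  To count them, we have to express the
orientation of each triple of kind (i) that occurs in an equation by a
single binary choice in~$G$.  By the case distinction, such a triple
$e_1,e_2,e_3$, at a vertex $u$ of a block $B$, is owned by an R-node
$\mu$ of a test graph~$H$.  If its owner in $B$ is an R-node as well, its
orientation is given by the flip of that node.

So suppose its owner in $B$ is a P-node~$\nu$.  Choose a representative
edge at $u$ in each virtual edge of $\nu$, such that $e_1,e_2,e_3$ are
among the representatives.  Divide the cyclic order around $u$ in
$\skel(\mu)$ into three intervals, each containing one of $e_1,e_2,e_3$.
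Through the representatives, this partitions the virtual edges of $\nu$
into sets $L_1,L_2,L_3$.  These sets are consecutive in every embedding
of~$H$.  We may therefore add them as consecutivity constraints without
changing the set of valid data.

For each P-node $\nu$ of a block of $G$, let $T_\nu$ be the PQ-tree for
all its consecutivity constraints.  If it does not exist, then $\#I=0$.

\begin{lemma}\label{lem:qnode}
  If a triple occurs in an equation and is owned by a P-node $\nu$ of a
  block of $G$, then its orientation is given by the flip of a single
  Q-node of~$T_\nu$.
\end{lemma}
\begin{proof}
  Let $\epsilon_j\in L_j$ be the virtual edge containing~$e_j$.  The
  orientation is decided at the node of $T_\nu$ that has
  $\epsilon_1,\epsilon_2,\epsilon_3$ in three different branches.
  Suppose this node is free.  Then it has a fourth branch, which contains
  a leaf $\epsilon$, say $\epsilon\in L_1$.  So $T_\nu$ represents an
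  order in which $\epsilon_1,\epsilon_2,\epsilon,\epsilon_3$ appear in
  this cyclic sequence.  In that order $L_1$ is not consecutive, a
  contradiction.
\end{proof}

\subsection{Putting Things Together}

We now have a system $\Phi$ of equations on binary variables.  We call
the following variables \emph{primary}: the flips of the R-nodes of the
blocks of $G$, the flips of the Q-nodes of the trees $T_\nu$, the
orientations at the claws, and the variables $\side(\beta)$.  View $\Phi$
as a graph with one vertex per variable and one edge per equation.  Let
$c(\Phi)$ be the number of its components that contain a primary
variable.

\begin{theorem}\label{thm:formula}
  Let all vertices be tame and let $\GU$ be biconnected.  If a test graph
  is not planar, a tree $T_\nu$ does not exist, or $\Phi$ is
  unsatisfiable, then $\#I=0$.  Otherwise
  \[
    \#I\;=\;2^{c(\Phi)}\cdot\prod_{\eta}(\deg(\eta)-1)!\cdot\prod_\beta g_\beta ,
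  \]
  where $\eta$ ranges over the free nodes of the trees $T_\nu$, and
  $\beta$ over the flexible union bridges of all cyclic blocks.
\end{theorem}
\begin{proof}
  The embeddings of the cyclic blocks that satisfy all consecutivity
  constraints correspond bijectively to the choices of flips at R- and
  Q-nodes and of cyclic orders at free nodes.  By Lemma~\ref{lem:qnode},
  the orders at free nodes do not affect~$\Phi$.  In valid data, the
  embedding of $B$ and the value $\side(\beta)$ determine $\pos_B(\beta)$,
  and hence all values $\side(\beta,A)$.

  Thus valid data correspond bijectively to pairs consisting of orders at
  the free nodes and an assignment of the primary variables that extends
  to a solution of~$\Phi$.  Each component of a satisfiable system has
  exactly two solutions, which are complementary.  So there are
  $2^{c(\Phi)}$ such assignments, and Lemma~\ref{lem:valid} gives the
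  formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
  Apply Lemmas~\ref{lem:components} and~\ref{lem:cutvertex} until every
  union graph is a single block, and then use Theorem~\ref{thm:formula}.
  There are polynomially many test graphs, each with at most $n+1$
  vertices and polynomially many marked triples.  Hence all constraints
  can be computed in polynomial time.

  All our counting arguments are explicit bijections with products of
  independent choices, so they also yield a uniform sampler.  We choose a
  solution for each component of $\Phi$, an order at each free node, and
  an admissible gap for each flexible union bridge, all uniformly at
  random.  Lemma~\ref{lem:config} turns the result into an embedding.  We
  then make the choices in Lemma~\ref{lem:cutvertex} uniformly.  For
  Lemma~\ref{lem:components}, we draw the entries of the Pr\"ufer code
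  independently with probabilities proportional to the weights $w_j$, and
  choose the outer and parent faces uniformly.
\end{proof}

\section{Wild Cutvertices}\label{sec:hard}

At a wild vertex, two blocks can share an angle formed by the other
edges.  They then have two possible orders, whereas in different angles
they have only one.  We use this factor of two to weight the cuts of a
graph.

Let $F$ be a multigraph without loops.  For
$\sigma\colon V(F)\to\{0,1\}$, let $\cut(\sigma)$ be the number of edges
whose ends receive different values.  An instance \emph{encodes} $F$ if
there are a polynomial-time computable integer $\kappa>0$ and a
polynomial-time map from feasible embeddings to assignments under which
each $\sigma$ has exactly $\kappa\cdot2^{\cut(\sigma)}$ preimages.

Fix a wild type $\tau=\{d_1,\dots,d_r\}$ with $d_1\ge\dots\ge d_r$.  We
construct in polynomial time an instance with two graphs and
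$O(|V(F)|+|E(F)|)$ vertices that encodes $F$ and in which every cutvertex
of $G$ has type~$\tau$.  We orient the edges of $F$ arbitrarily.

\subsection{Cutvertices on No Cycle}

Assume $d_1=1$, so that $r\ge4$.  The common graph consists of isolated
vertices and of stars with $r$ leaves, four of which are named $p,q,x,y$.
There are three stars for each vertex of $F$ and one for each edge.

Consider ordered triples $(p_l,q_l,x_l)$, $l\in\mathbb Z_m$, of leaves of
$m\ge3$ different stars.  A \emph{frame} for them consists of new
vertices $o$ and $w_l$ and the edges $q_lw_l$, $w_lp_{l+1}$, and $ox_l$
for all~$l$.  Together with the star edges leading to these leaves, it
forms a subdivided wheel with hub~$o$.  This graph has two embeddings,
which are mirror images, and in each of them all $m$ triples have the
same orientation.

Each vertex $i$ of $F$ gets one frame in $\Gi1$ and one in $\Gi2$.  Both
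contain the triples $(p,q,x)$ of the three stars of~$i$.  For an edge
from $i$ to $j$, the triple $(p,q,x)$ of its star joins the frame of $i$
in $\Gi1$, and the triple $(q,p,y)$ joins the frame of $j$ in $\Gi2$.
The new vertices of a frame are isolated in the other graph.

\begin{lemma}\label{lem:stars}
  This instance encodes $F$.
\end{lemma}
\begin{proof}
  As $G$ is a forest, an embedding consists of edge orderings only.  In
  each graph, every star belongs to exactly one frame, and its remaining
  edges are pendant and can be inserted anywhere.  So an embedding is
  feasible if and only if, for every $i$, all triples in the two frames
  of $i$ have a common orientation $\sigma(i)$.

  Fix~$\sigma$.  Each star of a vertex has $(r-1)!/2$ possible orderings.
  In the star of an edge $ij$, the leaves $x$ and $y$ lie in the same
  angle between $p$ and $q$ if and only if $\sigma(i)\ne\sigma(j)$.  So
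  the four leaves have two possible orders if the edge is cut, and one
  otherwise.  Each of these orders extends to all leaves in $(r-1)!/6$
  ways.
\end{proof}

\subsection{Cutvertices on a Cycle}

Now assume $d_1\ge2$.  A \emph{bundle} of size $d$ between two vertices
consists of an edge and $d-1$ paths of length two between them.

Start with a directed cycle that contains four consecutive vertices
$a_i^1,a_i^2,a_i^3,a_i^4$ for each vertex $i$ of $F$, and two consecutive
vertices $z_e,z_e'$ for each edge $e$ of~$F$.  Replace each edge
$z_ez_e'$ by a bundle of size $d_1-1$, and call the resulting block~$B$.
At each $z_e$, attach bundles of sizes $d_2,\dots,d_r$ whose other ends
are new vertices.  Call the first two of them $X_e$ and $Y_e$, and call
their new ends $x_e$ and~$y_e$.  Finally, add isolated vertices
$s_i^0,s_i^1$ for each vertex $i$ and $x_e',y_e'$ for each edge~$e$.
This is the common graph.  Its cutvertices are the $z_e$, and they have
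type~$\tau$.

For each vertex $i$, the graph $\Gi1$ joins $s_i^0$ to $a_i^1$ and
$a_i^3$, and it joins $s_i^1$ to $a_i^2$ and $a_i^4$.  For each edge $e$
from $i$ to $j$, the graph $\Gi1$ contains $x_ex_e'$ and $y_ey_e'$, and
the graph $\Gi2$ contains $x_e's_i^0$ and $y_e's_j^1$.

\begin{lemma}\label{lem:cycle}
  This instance encodes $F$.
\end{lemma}
\begin{proof}
  The block $B$ has $((d_1-1)!)^{|E(F)|}$ embeddings.  In each of them,
  exactly two faces are incident to the vertices $a_i^l$, one to the left
  and one to the right of the cycle.  We number them $0$ and~$1$.  Each
  has one angle at every~$z_e$.

  Consider a feasible embedding.  The neighbors of $s_i^0$ and $s_i^1$ in
  $\Gi1$ alternate along the cycle.  So $s_i^0$ lies in a face
  $\sigma(i)\in\{0,1\}$ of $B$, and $s_i^1$ lies in the other one.  Call
  the edges of $B$, $X_e$, and $Y_e$ at $z_e$ the \emph{core edges}.
  Since the embedding respects $\GU$, the following holds for every edge
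  $e$ from $i$ to~$j$.
  \begin{enumerate}
  \item The bundle $X_e$ and the vertex $x_e'$ lie in the face
    $\sigma(i)$ of $B$.  The bundle $Y_e$ and the vertex $y_e'$ lie in
    the face $1-\sigma(j)$.
  \item For each bundle $D$ attached at $z_e$, the core edges outside $D$
    and all isolated vertices of $G$ lie in the same face of~$D$.
  \end{enumerate}
  For the second property, note that the isolated vertices and the other
  ends of these core edges lie in one component of $\GU-V(D)$.

  Conversely, consider an embedding in which the $s_i^0$ and $s_i^1$ are
  placed according to some $\sigma$ and both properties hold.  By
  $(\ast)$, the vertices $x_e'$ and $s_i^0$ lie in the same face of the
  nontrivial component of $G$, and this face is incident to $x_e$ and to
  all~$a_i^l$.  The same applies to $y_e'$, $s_j^1$, and~$y_e$.  Isolated
  vertices can be moved freely within their faces.  To draw $\Gi1$, we
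  place $s_i^0$ and $s_i^1$ next to the path $a_i^1\dots a_i^4$, and we
  place $x_e'$ and $y_e'$ next to $x_e$ and~$y_e$.  To draw $\Gi2$, we
  only have to add disjoint stars, each within one face.  So the
  embedding is feasible.

  It remains to count these embeddings for a fixed $\sigma$ and a fixed
  embedding of~$B$.  The positions of the isolated vertices are
  determined by the two properties, and the choices at different $z_e$
  are independent.  The edges of $X_e$ are consecutive among the core
  edges and have $d_2!$ linear orders.  Likewise, those of $Y_e$ have
  $d_3!$ linear orders.  The two bundles lie in the same angle of $B$ if
  and only if $\sigma(i)\ne\sigma(j)$.  In that case they have two
  possible orders, and otherwise one.

  The remaining $r-3$ bundles have to be inserted without crossings and
  without separating any two core edges.  This condition does not
  distinguish between the core edges.  So the number of ways to do this
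  is a positive constant that depends only on~$\tau$.
\end{proof}

\subsection{Counting, Approximating, and Sampling}

We use two known results.  Counting the maximum cuts of a graph is
\#P-hard~\cite{jsi}.  Moreover, there is a $\delta>0$ such that, given a
cubic graph on $N$ vertices and a number $K$, it is NP-hard to
distinguish whether its maximum cut has size at least $K$ or less than
$K-\delta N$~\cite{bk}.  The remaining argument is the usual one for the
antiferromagnetic Ising model; compare~\cite{jsi}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
  Let $\tau\in\mathcal T$ be wild.  Let $F$ be a graph on $N$ vertices
  whose maximum cut has size~$M$.  Replace each edge by $t$ parallel
  copies, and encode the result by Lemma~\ref{lem:stars}
  or~\ref{lem:cycle}.  With cuts measured in $F$, the instance satisfies
  \[
    \#I/\kappa=\sum_\sigma 2^{t\cdot\cut(\sigma)}.
  \]
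  For $t=N+1$, the leading digit of this number in base $2^t$ is the
  number of assignments with $\cut(\sigma)=M$.  Hence \#\textsc{Sefe} is
  \#P-hard, and thus \#P-complete.

  Now let $F$ be cubic and let $t=\lceil2/\delta\rceil$.  Then
  $n\le c\,tN$ for a constant $c$ depending only on $\tau$, and
  \[
    M\;\le\;\tfrac1t\log_2(\#I/\kappa)\;\le\;M+\delta N/2 .
  \]
  For $\varepsilon=\delta/(4c)$, an approximation of $\#I$ within a
  factor $2^{\varepsilon n}$ determines the middle term up to an error of
  $\delta N/4$.  It therefore confines $M$ to an interval of length
  $\delta N$, which suffices to distinguish the two cases.

  Finally, the embeddings with $\cut(\sigma)<M-\delta N$ make up a
  fraction of at most $2^{N-t\delta N}\le2^{-N}$ of all feasible
  embeddings.  If $M\ge K$, a sampler within total variation distance
  $1/2$ thus produces a cut of size at least $K-\delta N$ with
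  probability at least $1/2-2^{-N}$.  If $M<K-\delta N$, no such cut
  exists.  A polynomial-time sampler would therefore imply
  $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\section{Conclusion}

We have determined, for every set of cutvertex types, whether
simultaneous embeddings can be counted and sampled efficiently.  The
boundary does not depend on the number of graphs, and it is the same for
exact counting, approximate counting, and sampling.  This differs from
the decision problem, whose complexity changes between two and three
graphs.

Our classification concerns local restrictions on the common graph only.
The hard instances have a disconnected common graph, and we have not
settled the case of two graphs with a connected common graph that has
wild vertices.  This case is closely related to counting the embeddings
of a clustered graph.  We have also made no attempt to optimize the
running time.  It would be interesting to know whether the data
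structures of~\cite{adfpr,bkr} can compute the factors in
Theorem~\ref{thm:formula} in linear time.

\end{document}
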